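\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathsf{OPT}}
\let\eps\varepsilon
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Otilde}{\widetilde{\O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Yes}{\mathcal{Y}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\IB}{I_{\mathrm{B}}}
\newcommand{\NB}{N_{\mathrm{B}}}
\newcommand{\IR}{I_{\mathrm{R}}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\VBP}{\textsc{Vector Bin Packing}}
\newcommand{\VS}{\textsc{Vector Scheduling}}

\title{The Streaming Complexity of Vector Bin Packing\\ and Vector Scheduling}
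\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Packing and scheduling problems with $d$ resources arise on inputs far too large to store. For \VBP{}, the best known streaming algorithm estimates the optimal number of bins within a factor of $d+\eps$, and a barrier for rounding-based methods has suggested that nothing better is possible.

We show that for $n$ vectors with $\O(\log n)$-bit entries and any fixed $d$, the best ratio achievable in small space is $\Theta(\sqrt d)$. A deterministic one-pass algorithm reaches ratio $\sqrt{2d}+\O(1)$ in polylogarithmic space, whereas ratio $\eps^2\sqrt d/256$ requires $n^{1-\eps}/p$ bits, even for randomized algorithms with $p$ passes. Above this threshold we determine the trade-off: for ratios $\alpha$ from order $\sqrt d$ to order $d/\log d$, the space complexity is $(\log n)^{\Theta(d/\alpha)}$. If the space must also be polynomial in $d$, then the ratio is $\Omega(d/\log d)$. For \VS{} on $m\ge d$ machines, we show that improving on the ratio $\Theta(\log d/\log\log d)$, which $d+1$ numbers suffice to achieve, requires $\min\{m,2^{d^{1-\eps}}\}^{1-\eps}/p$ bits.
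\end{abstract}

\section{Introduction}

A job in a computing system needs several resources at once, such as processor time, memory and bandwidth. Two basic questions about a collection of such jobs are how many machines they need, and how heavily they would load a given set of machines. When the collection is very large, we would like to answer from a short summary, built while the jobs go past. The streaming model measures how the size of this summary depends on the quality of the answer.

Cormode and Vesel\'y~\cite{CV} began the study of these questions in the streaming model. For a single resource they obtained approximation schemes in nearly optimal space. For $d$ resources, large gaps remained. Their algorithm for \VBP{} replaces each vector by its largest entry, and so loses a factor of $d$. As evidence that this loss is inherent, they pointed to a result of Bansal, Eli\'a\v{s} and Khan~\cite{BEK}, by which rounding vectors to few types cannot do better. For \VS{}, their summaries with a constant ratio have size either linear in the number of machines or exponential in $d$. To our knowledge, these bounds have not been improved, and no space lower bound was known that rules out even a constant ratio for either problem.

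We determine the approximability of both problems in small space, up to constant factors. For \VBP{} in a fixed dimension the answer is $\Theta(\sqrt d)$. It lies strictly between the previous streaming ratio $d$ and the offline ratio $\Theta(\log d)$. The barrier of~\cite{BEK} relies on numbers of very high precision, and it disappears for numbers with $\O(\log n)$ bits.

We first fix the model and describe the results, and then compare them with earlier work.

\subsection{Problems and Streaming Model}

\paragraph{Bin Packing.}
An instance of \VBP{} is a multiset of nonzero vectors in $[0,1]^d$, called items, where $d\ge2$. A set of items is \emph{feasible} if its sum is at most $1$ in every coordinate. The optimum $\OPT$ is the least number of feasible sets, or bins, into which the items can be partitioned.

\paragraph{Scheduling.}
In \VS{}, vectors in $\mathbb R_{\ge0}^d$, called jobs, are distributed among $m$ identical machines. The load of a machine is the sum of its jobs. The optimum $\OPT$ is the least possible makespan, that is, the largest entry of any load.

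\paragraph{Streaming Model.}
At most $n$ vectors arrive in an arbitrary order, and $n$ is known. The input has \emph{precision} $b$ if all entries are integer multiples of $2^{-b}$.\footnote{Our algorithms work unchanged for integer demands and any integer bin capacity of at most $2^b$.} The usual assumption for data streams is $b=\Theta(\log n)$, but we keep $b$ as a parameter. We count space in bits. As in~\cite{CV}, the computation performed after the last pass is unrestricted, and we make no claims about running time.

An \emph{$\alpha$-approximation} outputs a number in $[\OPT,\alpha\cdot\OPT]$, with probability at least $\frac23$ if it is randomized. An \emph{asymptotic} approximation may add $o(\OPT)$ to the upper bound. All our algorithms are deterministic and make one pass. All our lower bounds hold for randomized algorithms with $p$ passes and $S$ bits, and bound the product $pS$. Those for packing tolerate an additive error linear in $n$, so they cover asymptotic approximations as well. Logarithms are to base $2$.

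\subsection{Our Results}

\paragraph{Bin packing.}
In Section~\ref{sec:simple} we give an asymptotic $(\chi_d+1+\eps)$-approximation, where $\chi_d\le\sqrt{2d}+1$ is the largest integer with $\binom{\chi_d}{2}\le d$. It uses $(\O(d^2b/\eps))^d\log n$ bits, and its ratio is below $d$ for every $d\ge5$ and $\eps<1$ (Theorem~\ref{thm:simple}). In Section~\ref{sec:improved} we reduce the space: for $106\sqrt d\le\alpha\le d$, an $\alpha$-approximation needs only $(db)^{\O(d/\alpha)}\log^3n$ bits (Theorem~\ref{thm:improved}).

Section~\ref{sec:lower} contains the matching lower bounds. Any ratio $\alpha\le\eps^2\sqrt d/256$ requires $pS\ge n^{1-\eps}$, already for $b=\lceil\log n\rceil$ (Theorem~\ref{thm:threshold}). For $\alpha$ up to order $d/\log d$, we show that $pS\ge(b/(4\log d))^{\Omega(d/\alpha)}$ (Theorem~\ref{thm:tradeoff}). Hence for fixed $d$ and $b=\Theta(\log n)$, the one-pass space complexity of an $\alpha$-approximation is
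\[
\begin{cases}
\text{at least } n^{1-\eps} & \text{if } 1\le\alpha\le \eps^2\sqrt d/256,\\[2pt]
(\log n)^{\Theta(d/\alpha)} & \text{if } 106\sqrt d\le\alpha\le c_0\,d/\log d,
\end{cases}
\]
where $c_0>0$ and the constants in the exponent are absolute.

Theorem~\ref{thm:tradeoff} has two further consequences. Among algorithms whose space is polynomial in $d$, $b$ and $\log n$, the $d+\eps$-approximation of~\cite{CV} is optimal up to a factor of $\O(\log d)$. Also, the dependence of our algorithms on the precision is necessary, whether or not the algorithm is based on rounding.

\paragraph{Scheduling.}
The total load in each coordinate and the largest entry determine the makespan up to a factor of $\O(\log d/\log\log d)$. In Section~\ref{sec:vs} we show that ratio $\frac{\eps}{10}\cdot\log d/\log\log d$ requires $pS\ge\min\{m,2^{d^{1-\eps}}\}^{1-\eps}$ for large $d$ and $m\ge d$, even if all entries are $0$ or $1$ (Theorem~\ref{thm:vs}). So a constant ratio forces a nearly linear dependence on $m$ or a nearly exponential dependence on $d$. These are the two costs paid by the two algorithms in~\cite{CV}.

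\section{Related Work}

We review the work closest to ours, and indicate where the tools in our proofs come from.

\subsection{Bin Packing}

\paragraph{Offline approximation algorithms.}
Fernandez de la Vega and Lueker~\cite{FL} obtained the asymptotic ratio $d+\eps$. For fixed $d$, Chekuri and Khanna~\cite{CK} improved it to $\O(\log d)$, and the ratio $\ln d+\O(1)$ is now known~\cite{BEK,KMS}. Sandeep~\cite{Sandeep} showed that $\Omega(\log d)$ is necessary unless $\mathrm P=\mathrm{NP}$. Our lower bounds use two familiar ways of encoding graphs by vectors. One spends a coordinate on each edge~\cite{CK}. The other lets a single entry close to $1$ interact with many tiny entries~\cite{ACKS}.

\paragraph{Sampling-based and streaming algorithms.}
For $d=1$, approximation schemes are known that sample the input~\cite{BBS,BF} or summarize it by quantiles~\cite{CV}. The latter gives the ratio $d+\eps$ with $\Otilde(d/\eps)$ words, for numbers of any precision. The barrier of~\cite{BEK} concerns algorithms that round large entries up to few types. As noted in~\cite{CV}, it needs entries from an unbounded universe. Our improved algorithm maintains its summary by the standard merge-and-reduce method~\cite{MP,BCEG}.

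\paragraph{Online algorithms.}
\textsc{First Fit} has asymptotic competitive ratio $d+0.7$~\cite{GGJY}, and there is a lower bound of $\Omega(d/\log^2d)$~\cite{ACKS,BCEL}. Such bounds exploit irrevocable decisions, so they do not imply bounds on space.

\subsection{Scheduling}

The ratio $\O(\log d/\log\log d)$ is achievable offline~\cite{HS} and online~\cite{IKKP}, and it is optimal online~\cite{IKKP}. In the streaming model, \cite{CV} gives a $(2-\frac1m+\eps)$-approximation with $\Otilde(d^2m/\eps^2)$ words. It also gives a $1+\eps$-approximation with $(\O(\frac1\eps\log\frac d\eps))^d$ words, based on the rounding of~\cite{BOVZ}. Our reduction spends one coordinate on each small set of jobs that should be kept apart, an idea from~\cite{CK,IKKP}.

\subsection{Streaming Lower Bounds}

Hidden correlations among several values are behind the near-linear one-pass bounds of Verbin and Yu~\cite{VY}. Hybrid arguments for multi-player problems appear in~\cite{KKS} and in much later work. Fei, Minzer and Wang~\cite{FMW} use limited independence to prove strong multi-pass bounds for constraint satisfaction, and Garg et al.~\cite{GHPS} prove multi-pass bounds for planted structures. We analyse a different communication problem, and do not use these results. Our proof combines a one-sided bound on rectangles, in the style of Razborov~\cite{Raz}, with truncated inclusion--exclusion, which Even et al.~\cite{EGLNV} used to show that limited independence fools rectangles. The set systems in our instances are designs in the sense of Nisan and Wigderson~\cite{NW}.

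\section{Vector Bin Packing}\label{sec:vbp}

\paragraph{Notation.}
We write $\bv_c$ for entry $c$ of a vector $\bv$, and say that $\mathbf u$ \emph{dominates} $\bv$ if $\mathbf u_c\ge\bv_c$ for all $c$. For a parameter $0<\eps\le1$, an item is \emph{small} if $\|\bv\|_\infty\le\eps/(2d)$, and \emph{big} otherwise. Let $\IB$ be the multiset of big items, and let $\NB=|\IB|$. The $\ell_\infty$ norms in a feasible set sum to at most $d$, so a bin holds at most $H=2d^2/\eps$ big items. In particular, $\NB/H\le\OPT$.

\paragraph{Overview.}
Rounding items up can make a full bin overflow. If every entry is rounded accurately relative to its distance from $0$ and from $1$, then a coordinate can be repaired by separating just two items. A bin thus has only $d$ conflicts, and a graph with $d$ edges can be coloured with about $\sqrt{2d}$ colours. The lower bound shows that these conflicts are real: $d$ coordinates suffice to impose an equality test on every pair among $\sqrt d$ items.

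\paragraph{Small items.}
Both algorithms keep only the sum of the small items, and give them separate bins. Let $L\le\OPT$ be the largest entry of this sum. The following argument is standard.

\begin{lemma}\label{lem:small}
The small items fit into $\lceil(1+\eps)L\rceil$ bins.
\end{lemma}

\begin{proof}
We show by induction on $j$ that small items whose sum $\mathbf t$ satisfies $\|\mathbf t\|_\infty\le j(1-\eps/2)$ fit into $j$ bins. This suffices since $1/(1-\eps/2)\le1+\eps$. The case $j=1$ is clear.

For $j>1$, the polytope of coefficients $x_\bv\in[0,1]$ with $\sum_\bv x_\bv\bv=\mathbf t/j$ is nonempty, so it has a vertex with at most $d$ fractional coefficients. The items in the support of this vertex have load at most $1-\eps/2+d\cdot\eps/(2d)=1$ in each coordinate, and form one bin. The sum of the others is dominated by $(1-1/j)\mathbf t$, so they fit into $j-1$ bins.
\end{proof}

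\subsection{Processing the Stream and Rounding}

\subsubsection{Simple Rounding Algorithm}\label{sec:simple}

Let $\gamma=1/(2H)$. We use the grid consisting of $0$, $1$, and the numbers $\frac12(1+\gamma)^{-j}$ and $1-\frac12(1+\gamma)^{-j}$ for $0\le j\le\lceil b/\gamma\rceil$. Let $\hat x$ be the smallest grid point that is at least $x$. Every input entry is $0$, $1$, or lies in $[2^{-b},1-2^{-b}]$, and therefore
\begin{equation}\label{eq:grid}
x\le\hat x\le x+\gamma\cdot\min\{x,1-x\}.
\end{equation}
The algorithm rounds all entries of each big item in this way, and keeps one counter for each possible rounded vector. The counters describe a rounded instance $\IR$. The output is $\OPT(\IR)+\lceil(1+\eps)L\rceil$.

\begin{theorem}\label{thm:simple}
Let $\chi_d$ be the largest integer with $\binom{\chi_d}{2}\le d$. The above algorithm uses $(\O(d^2b/\eps))^d\log n$ bits, and its output lies between $\OPT$ and $(\chi_d+1+\eps)\cdot\OPT+1$.
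\end{theorem}

\begin{proof}
The grid has $\O(d^2b/\eps)$ points, which gives the space bound. The output is at least $\OPT$ by Lemma~\ref{lem:small}, since items are only rounded up. It remains to show that $\OPT(\IR)\le\chi_d\cdot\OPT$.

Consider the big items in one bin of an optimal solution. We may assume that there are at least two. For each coordinate, join by an edge the two items with the largest entries, breaking ties arbitrarily. The resulting graph has at most $d$ edges. In a colouring with the fewest colours, every two colour classes are joined by an edge, so $\chi_d$ colours suffice.

We claim that each class is feasible after rounding. Fix a coordinate, and let $x_1\ge x_2\ge\dots\ge x_j$ be the entries in the bin, where $j\le H$. As $x_2$ is at least a $1/H$ fraction of $x_2+\dots+x_j\le1-x_1$, we have $x_3+\dots+x_j\le(1-2\gamma)(1-x_1)$. A class misses one of the first two items, and rounding is monotone. By~\eqref{eq:grid}, its rounded load is at most
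\[
\hat x_1+\hat x_3+\dots+\hat x_j\le x_1+\gamma(1-x_1)+(1+\gamma)(1-2\gamma)(1-x_1)\le1.\qedhere
\]
\end{proof}

\subsubsection{Improved Rounding Algorithm}\label{sec:improved}

The simple algorithm records all $d$ entries of an item, while the algorithm of~\cite{CV} rounds each item to a constant vector. We now interpolate between the two, using vectors that are constant outside a few coordinates. Fix $\eps=1$, so that $H=2d^2$, and an integer $1\le r\le\sqrt d$. Let
\[
\Gamma=\bigl\{2^{-j},\ 1-2^{-j}\ :\ 0\le j\le b+\lceil\log(2d^2)\rceil\bigr\},
\]
and let $\U$ be the set of vectors in $\Gamma^d$ whose entries are all equal outside some set of at most $2r$ coordinates. Then $|\U|\le|\Gamma|\cdot(d|\Gamma|)^{2r}=(db)^{\O(r)}$.

\begin{lemma}\label{lem:structure}
Let $B$ be a feasible set of big items. We can partition $B$ into at most $24(r+d/r)+1$ parts, and replace each $\bv\in B$ by a vector $\hv\in\U$ dominating it, so that every part remains feasible.
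\end{lemma}

The vector $\hv$ depends on the other items in the bin, so the algorithm cannot compute it when $\bv$ arrives. We first show how to use the lemma nonetheless, and prove it afterwards.

\paragraph{Calculating a bound on the number of bins.}
For $A\subseteq\U$, let $f_A(\IB)$ be the number of big items for which all dominating vectors in $\U$ belong to $A$. Given a multiset $\IR$ of vectors from $\U$, we try to match the big items to distinct members of $\IR$ that dominate them. By the defect form of Hall's theorem, a maximum matching leaves exactly $\max_A(f_A(\IB)-|\IR\cap A|)$ items unmatched, where $|\IR\cap A|$ counts multiplicities. Define
\[
\Phi(\IB)=\min_{\IR}\Bigl(\OPT(\IR)+\max_{A\subseteq\U}\bigl(f_A(\IB)-|\IR\cap A|\bigr)\Bigr).
\]
Matched items can take the places of their partners in a packing of $\IR$, and each unmatched item can take its own bin. Conversely, applying Lemma~\ref{lem:structure} to the bins of an optimal solution gives a multiset $\IR$ that leaves no item unmatched. Hence
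\begin{equation}\label{eq:phi}
\OPT(\IB)\le\Phi(\IB)\le\bigl(24(r+d/r)+1\bigr)\cdot\OPT(\IB).
\end{equation}
Changing each count $f_A$ by at most $\delta$ changes $\Phi$ by at most $\delta$. So we only need to approximate these counts.

\begin{theorem}\label{thm:improved}
For every integer $1\le r\le\sqrt d$, there is a deterministic one-pass $(53d/r)$-approximation for \VBP{} that uses $(db)^{\O(r)}\log^3n$ bits. In particular, any ratio $\alpha$ with $106\sqrt d\le\alpha\le d$ is achievable with $(db)^{\O(d/\alpha)}\log^3n$ bits.
\end{theorem}

\begin{proof}
Let $\Lambda=\lfloor\log n\rfloor+1$ and $K=2H^2\Lambda^2(|\U|+2)$. We keep buffers at levels $0,\dots,\Lambda-1$, and an item at level $j$ has weight $2^j$. Each big item enters level $0$. When a buffer $X$ holds $K$ items, we empty it, and pass to the next level a subset $X'$ of $K/2$ items such that
\[
|2f_A(X')-f_A(X)|\le\sqrt{K(|\U|+2)}\qquad\text{for all }A\subseteq\U.
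\]
To see that $X'$ exists, pair up the items of $X$ and keep a random item of each pair. By Hoeffding's inequality, a fixed $A$ violates the bound with probability at most $2e^{-|\U|-2}$, and there are $2^{|\U|}$ sets $A$. Exhaustive search finds $X'$ in space polynomial in the size of the buffer.

Let $\tilde I$ be the final contents of the buffers, with weights as multiplicities. Level $j$ is emptied at most $\NB/(2^jK)$ times, so for every $A$,
\[
|f_A(\tilde I)-f_A(\IB)|\le\sum_{j<\Lambda}\frac{\NB}{2^jK}\cdot2^j\sqrt{K(|\U|+2)}\le\frac{\NB}{H}.
\]
The left-hand side is an integer, so it is at most $\lfloor\NB/H\rfloor\le\OPT$. We output $\Phi(\tilde I)+\lfloor\NB/H\rfloor+\lceil2L\rceil$. By~\eqref{eq:phi} and Lemma~\ref{lem:small}, this is at least $\OPT$ and at most $(24(r+d/r)+5)\cdot\OPT\le(53d/r)\cdot\OPT$. The buffers occupy $\O(\Lambda Kdb)$ bits, as claimed. For the last statement, take $r=\lceil53d/\alpha\rceil$.
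\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
An item \emph{owns} coordinate $c$ if its entry there exceeds $\frac12$. Each coordinate has at most one owner in $B$. Let $\sigma_c=1-\bv_c$ if $\bv$ owns $c$, and $\sigma_c=1$ if $c$ has no owner. We measure entries relative to this slack. For $\bv\in B$, define the vector $\by^\bv$ by $\by^\bv_c=1$ if $\bv$ owns $c$, and $\by^\bv_c=\bv_c/\sigma_c$ otherwise, with $0/0=0$. Then $\by^\bv$ dominates $\bv$, and $\sum_{\bv\in B}\by^\bv_c\le2$ for every $c$.

Give $\bv$ the weight $w_\bv=\|\by^\bv\|_1/r$. The total weight is at most $2d/r$, and $w_\bv\ge1/(2d^2)$ because $\bv$ is big. Coordinate $c$ is \emph{marked} for $\bv$ if $\by^\bv_c>w_\bv$. An item has at most $r$ marked coordinates.

\smallskip\noindent\emph{Forming the parts.}
Let $\theta=\frac1{12}$. A part is \emph{full} if its weight exceeds $\theta$. It is \emph{blocked in $c$} if the sum of $\by^\bv_c$, over its items $\bv$ for which $c$ is marked, exceeds $\theta$. At any time, at most $24d/r$ parts are full, and at most $24$ parts are blocked in a given coordinate.

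First, each item of weight more than $\theta$ gets its own part, and is rounded to the all-ones vector. These parts are full. We then take the remaining items one at a time. An item joins a part that is neither full nor blocked in any of its marked coordinates, and opens a new part if there is none. At most $24d/r+24r$ parts are unavailable to any item, which gives the bound on the number of parts.

Let $P$ be a part opened in the second stage. It has two properties.
\begin{enumerate}[nosep,label=(\alph*)]
\item The weight of $P$ is at most $2\theta$.
\item For each $c$, consider the items of $P$ for which $c$ is marked, and call the one that joined last \emph{final in $c$}. The values $\by^\bv_c$ of the others sum to at most $\theta$.
\end{enumerate}
If $P$ contains the owner of $c$, then the owner is final in $c$, because $c$ is marked for it and it blocks $c$. By (a) and (b), for every $c$,
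\begin{equation}\label{eq:rest}
\sum_{\bv\in P\text{ not final in }c}\max\{\by^\bv_c,w_\bv\}\le3\theta=\tfrac14.
\end{equation}

\smallskip\noindent\emph{Rounding.}
Let $C$ be the set of coordinates owned by items of $P$. By (a), $|C|\le2\theta r\le r$. Write $\lceil x\rceil_2$ and $\lfloor x\rfloor_2$ for $x$ rounded up and down to a power of two, with $0$ rounded to $0$. For $\bv\in P$, set
\[
\hv_c=\begin{cases}
1-\lfloor\sigma_c\rfloor_2&\text{if $\bv$ owns $c$},\\
\lceil\max\{\bv_c,\ \sigma_cw_\bv\}\rceil_2&\text{if $c\in C$ and $\bv$ does not own $c$},\\
\lceil\max\{\bv_c,\ w_\bv\}\rceil_2&\text{if $c\notin C$}.
\end{cases}
\]
Clearly $\hv$ dominates $\bv$. Its entries lie in $\Gamma$, since every nonzero number that we round is at least $2^{-b}/(2d^2)$. If $c\notin C$ is not marked for $\bv$, then $\bv_c\le\by^\bv_c\le w_\bv$, and so $\hv_c=\lceil w_\bv\rceil_2$. Thus $\hv\in\U$.

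\smallskip\noindent\emph{Feasibility.}
Let $c\in C$. Each item other than the owner has $\hv_c\le2\sigma_c\max\{\by^\bv_c,w_\bv\}$. By~\eqref{eq:rest}, these entries sum to at most $\sigma_c/2\le\lfloor\sigma_c\rfloor_2$, which is the room left by the rounded owner.

Now let $c\notin C$. The final item, if there is one, has $\hv_c\le\frac12$, because $\bv_c\le\frac12$ and $w_\bv\le\theta$. Each other item has $\hv_c\le2\max\{\by^\bv_c,w_\bv\}$, and by~\eqref{eq:rest} these entries sum to at most $\frac12$.
\end{proof}

\subsection{Vector Bin Packing and Communication Complexity}\label{sec:lower}

We now show that neither the ratio $\sqrt d$ nor the exponent $d/\alpha$ can be improved by more than a constant factor.

\begin{theorem}\label{thm:threshold}
Fix $d$, $0<\eps<1$ and $1\le\alpha\le\eps^2\sqrt d/256$. For all sufficiently large $n$, every randomized $p$-pass $\alpha$-approximation for \VBP{} with precision $b=\lceil\log n\rceil$ uses at least $n^{1-\eps}/p$ bits. This holds even if an additive error of $\eps^2n/256$ is allowed.
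\end{theorem}

\begin{theorem}\label{thm:tradeoff}
There is a constant $c_0>0$ such that the following holds whenever $1\le\alpha\le c_0d/\log d$, $b\ge8\log d$ and $n\ge b^{d/\alpha}$. Every randomized $p$-pass $\alpha$-approximation for \VBP{} with precision $b$ and $S$ bits of memory satisfies
\[
pS\ge\Bigl(\frac{b}{4\log d}\Bigr)^{c_0d/\alpha}.
\]
This holds even if an additive error of $c_0n$ is allowed.
\end{theorem}

In both proofs, $k$ players each hold many items. In one case, most items belong to hidden groups of $k$ that fit into a bin. In the other, the players' inputs are independent, and a bin can hold only a constant number of items. We arrange that the inputs of a few players are exactly independent in both cases. The first step is to show that this makes the two cases hard to distinguish.

\subsubsection{Hidden Tuples}

Let $(Y_1,\dots,Y_k)$ be finite-valued random variables, any $s$ of which are independent, where $3\le s\le k$. Let $\mu_i$ be the distribution of $Y_i$, and let $N,M\ge1$. In the \textsc{Hidden Tuples} problem, each of $k$ players receives a list of length $N+M$.
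\begin{itemize}[nosep]
\item In the \emph{null case}, all entries are independent, and those of player $i$ are drawn from $\mu_i$.
\item In the \emph{planted case}, we draw $N$ independent copies of $(Y_1,\dots,Y_k)$. Player $i$ receives their $i$-th components and $M$ fresh samples from $\mu_i$. Each list is shuffled uniformly and independently.
\end{itemize}
The players write on a shared blackboard, for any number of rounds.

\begin{lemma}\label{lem:hidden}
Suppose that a randomized protocol writes at most $C$ bits, and that
\[
2k\,\bigl(C+\ln(10N)\bigr)\le MN^{-2/s}.
\]
Then its acceptance probabilities in the two cases differ by at most $\frac4{15}$.
\end{lemma}

\begin{proof}
We start with an inequality. For reals $g_1,\dots,g_k\ge-1$, write $g_R=\prod_{i\in R}g_i$. We claim that
\begin{equation}\label{eq:bonf}
\prod_{i=1}^k(1+g_i)\ge\sum_{|R|<s}g_R-\sum_{|R|=s}|g_R|.
\end{equation}
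Let $P=\{i:g_i\ge0\}$ and $\bar P=[k]\setminus P$. The left-hand side equals $\sum_{A\subseteq P}g_A\prod_{i\in\bar P}(1+g_i)$. All terms of this sum are nonnegative, so we may drop those with $|A|\ge s$. For the other terms, the Bonferroni inequalities give
\[
\prod_{i\in\bar P}(1+g_i)\ge\sum_{B\subseteq\bar P,\ |B|<s-|A|}g_B-\sum_{B\subseteq\bar P,\ |B|=s-|A|}|g_B|.
\]
Multiplying by $g_A$ and summing over $A$ proves~\eqref{eq:bonf}.

By averaging, we may assume that the protocol is deterministic. For $0\le j\le N$, let $\mathcal H_j$ be the distribution with $j$ planted tuples and $N+M-j$ fresh samples per player. Then $\mathcal H_0$ is the null case and $\mathcal H_N$ is the planted case. It suffices to show that the transcripts under $\mathcal H_j$ and $\mathcal H_{j+1}$ have total variation distance at most $4/(15N)$.

Condition on the values and list positions of the first $j$ tuples. Player $i$ is left with a list $X_i$ of length $M'=N+M-j\ge M$. Under $\mathcal H_j$, the lists are independent, with distributions $\mu_i^{M'}$. Under $\mathcal H_{j+1}$, one tuple $(Y_1,\dots,Y_k)$ is placed at independent uniform positions $J_1,\dots,J_k$.

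The inputs that lead to a given transcript form a product set $\Pi_1\times\dots\times\Pi_k$. Let $\pi_i=\mu_i^{M'}(\Pi_i)$, so that the transcript has probability $\pi=\prod_i\pi_i$ under $\mathcal H_j$. The transcripts with $\pi<2^{-C}/(10N)$ have total probability at most $1/(10N)$. Consider any other transcript.

Let $\nu_i$ be the distribution of a uniformly chosen entry of $X_i\sim\mu_i^{M'}$, conditioned on $X_i\in\Pi_i$. Put $g_i(y)=\nu_i(y)/\mu_i(y)-1$. By Bayes' rule, $\Pr[X_i\in\Pi_i\mid X_{i,J_i}=y]=\pi_i(1+g_i(y))$. Under $\mathcal H_{j+1}$ the lists are independent given the tuple, so the transcript has probability
\[
\pi'=\pi\cdot\E\prod_{i=1}^k\bigl(1+g_i(Y_i)\bigr).
\]
The conditioned list has relative entropy $\ln(1/\pi_i)$ with respect to $\mu_i^{M'}$. Relative entropy with respect to a product measure is superadditive and convex, so $D_{\mathrm{KL}}(\nu_i\|\mu_i)\le\ln(1/\pi_i)/M$. Let $\delta_i=\E|g_i(Y_i)|=\|\nu_i-\mu_i\|_1$. By Pinsker's inequality, the Cauchy--Schwarz inequality and our assumption,
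\[
\sum_i\delta_i\le\sum_i\sqrt{\frac{2\ln(1/\pi_i)}M}\le\sqrt{\frac{2k\ln(1/\pi)}M}\le N^{-1/s}.
\]
Now take expectations in~\eqref{eq:bonf}. Any $s$ of the $Y_i$ are independent and $\E g_i(Y_i)=0$, so all terms with $1\le|R|<s$ vanish. We obtain
\[
\frac{\pi'}{\pi}\ge1-\sum_{|R|=s}\prod_{i\in R}\delta_i\ge1-\frac{(\sum_i\delta_i)^s}{s!}\ge1-\frac1{6N}.
\]
The total variation distance is the sum of $\max\{\pi-\pi',0\}$ over all transcripts. It is therefore at most $\frac1{10N}+\frac1{6N}=\frac4{15N}$.
\end{proof}

\subsubsection{Hard Streams of Labels}

Fix integers $3\le s\le k$ and $\lambda\ge1$, and a power of two $q\ge2$, such that $Q:=q^\lambda\ge k^s$. A \emph{design} consists of sets $V_1,\dots,V_k\subseteq[D]$ of the same size $\ell$, with $|V_i\cap V_j|\le\lambda$ for $i\ne j$. We call the elements of $[D]$ \emph{positions}. A \emph{label of type $i$} is a vector $x\in\F_q^{V_i}$. A collection of labels is \emph{consistent} if their types are distinct and any two agree on the positions that they share. We use the abbreviations
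\begin{equation}\label{eq:params}
\beta=s^2+s+1,\qquad n_0=k(k+1)Q^{s^2+s}\le Q^\beta,\qquad T=Q^{s^2-2s-2}\ge Q^{\beta(1-4/s)}.
\end{equation}

\begin{lemma}\label{lem:labels}
For every design, there are distributions $\Yes$ and $\No$ on streams of $n_0$ labels with the following properties.
\begin{enumerate}[nosep,label=(H\arabic*)]
\item\label{h:yes} Every stream from $\Yes$ can be partitioned into $2n_0/(k+1)$ consistent sets.
\item\label{h:no} Under $\No$, the labels can be indexed so that each index has a fixed type, and labels of distinct types are uniform and mutually independent.
\item\label{h:hard} If a randomized $p$-pass algorithm keeps $S$ bits between labels and $pS\le T$, then its acceptance probabilities on $\Yes$ and $\No$ differ by at most $\frac4{15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A natural planted tuple is $(Z|_{V_1},\dots,Z|_{V_k})$ for a uniform $Z\in\F_q^D$, but its components are not independent. We remove the dependence by planting a whole coset of a linear code at once.

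For a set $R$ of $s$ types and $i\in R$, let $J(R,i)=V_i\cap\bigcup_{j\in R\setminus\{i\}}V_j$. This set has at most $(s-1)\lambda$ positions. In a uniformly random matrix $G\in\F_q^{D\times s\lambda}$, the rows indexed by $J(R,i)$ are linearly dependent with probability less than $q^{-\lambda}\le k^{-s}$. There are at most $k^s$ pairs $(R,i)$, so we can fix $G$ for which all these sets of rows are linearly independent. For a uniform $Z\in\F_q^D$, define the \emph{bundle} $Y_i$ as the multiset
\[
Y_i=\bigl\{(Z+Gu)|_{V_i}\ :\ u\in\F_q^{s\lambda}\bigr\}
\]
of $Q^s$ labels of type $i$. It depends only on the coset of $Z|_{V_i}$ modulo the subspace $W_i=\{(Gu)|_{V_i}\}$.

We claim that any $s$ bundles are independent. Fix $R$ and $i\in R$, let $J=J(R,i)$, and condition on $Z|_{V_j}$ for all $j\in R\setminus\{i\}$. Then $Z|_{V_i}$ is uniform among the vectors with a given restriction to $J$. Since $W_i$ projects onto $\F_q^J$, every coset of $W_i$ contains the same number of these vectors. Hence the coset of $Z|_{V_i}$ is still uniform. So $Y_i$ is independent of the other bundles in $R$, and the claim follows.

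Consider \textsc{Hidden Tuples} for $(Y_1,\dots,Y_k)$ with $M=Q^{s^2}$ and $N=kM$. The stream lists the bundles of player $1$, then those of player $2$, and so on, with the labels of each bundle in lexicographic order. It has $k(N+M)Q^s=n_0$ labels. Let $\Yes$ be its distribution in the planted case, and $\No$ in the null case.

A planted tuple splits into $Q^s$ consistent sets, one for each $u$. Taking each label of a fresh bundle on its own, we get $NQ^s+kMQ^s=2n_0/(k+1)$ sets in total, which proves~\ref{h:yes}. In the null case, each bundle is generated from its own independent $Z$. Indexing its labels by $u$ gives~\ref{h:no}.

For~\ref{h:hard}, the players simulate the algorithm by writing its memory state whenever the stream moves on to another player, and finally its answer. This takes $C\le kpS\le kT$ bits. Since $T\ge Q\ge k^3$ and $k\ge s\ge3$, we have
\[
\ln(10N)\le\ln(10k)+k^2\ln Q\le2kQ\le2kT.
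\]
Therefore $2k(C+\ln(10N))\le6k^2T\le Q^2T/k\le MN^{-2/s}$, and Lemma~\ref{lem:hidden} applies.
\end{proof}

For Theorem~\ref{thm:threshold} we use a design in which every position lies in two sets. For the other lower bounds we need a design with few positions, each lying in many sets.

\begin{lemma}\label{lem:dense}
If $\lambda\ge4s\log k$, then $Q\ge k^s$, and there is a design with $\ell=4\beta\lambda$ and $D=8\beta\ell$. Moreover, let $h\ge1$ be an integer with $h^2\le q$, and let $t=32\beta h$. With probability at least $0.99$ under $\No$, every $t$ labels of distinct types take more than $h$ distinct values at some position.
\end{lemma}

\begin{proof}
The bound on $Q$ is immediate. Arrange the positions in $\ell$ rows of length $8\beta$, and let each $V_i$ contain one independent uniform position from each row. Then $|V_i\cap V_j|$ is binomial with mean $\lambda/2$. By the Chernoff bound, it exceeds $\lambda$ with probability at most $e^{-\lambda/6}\le k^{-2}$. So a design exists.

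Fix $t$ indices of distinct types. By~\ref{h:no}, their labels consist of $t\ell$ independent uniform values. There are at most $q^{hD}=q^{t\ell/4}$ ways to choose $h$ permitted values for every position. For each choice, all $t\ell$ values are permitted with probability $(h/q)^{t\ell}\le q^{-t\ell/2}$. Since $n_0\le Q^\beta=q^{\ell/4}$, there are at most $q^{t\ell/4}/t!$ sets of $t$ indices. By the union bound, the statement fails with probability at most $1/t!\le0.01$.
\end{proof}

\subsubsection{From Labels to Items}

Identify $\F_q$ with $\{0,\dots,q-1\}$ in any way, and suppose that each position lies in at most $\Delta$ sets of the design. An \emph{encoding} is a pair of functions $\sigma,\eta:\{0,\dots,q-1\}\to[0,\frac12)$ such that
\begin{equation}\label{eq:enc}
(\Delta-1)\,\eta(a)\le\sigma(a)\ \text{ for all }a,\qquad\text{and}\qquad\sigma(a)<\eta(a')\ \text{ for all }a<a'.
\end{equation}
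We use $k\ell$ coordinates, one for each pair $(i,e)$ with $e\in V_i$. A label $x$ of type $j$ becomes the item whose entry in coordinate $(i,e)$ is
\[
\begin{cases}
1-\sigma(x_e)&\text{if }i=j,\\
\eta(x_e)&\text{if $i\ne j$ and $e\in V_j$},\\
0&\text{otherwise}.
\end{cases}
\]
If $d>k\ell$, the remaining entries are $0$.

\begin{lemma}\label{lem:reduction}
Suppose that $d\ge k\ell$, $n\ge n_0$ and $k+1\ge4t\alpha$, and that with probability at least $0.99$ under $\No$ no $t$ labels are consistent. Then any $\alpha$-approximation with additive error $n/(4t)$ for streams of at most $n$ such items has $pS>T$.
\end{lemma}

\begin{proof}
We first check that a collection of items is feasible if and only if its labels are consistent. Two items of the same type $i$ both exceed $\frac12$ in each coordinate $(i,e)$. If labels $x$ and $x'$ of distinct types $i$ and $j$ have $x_e<x'_e$, then coordinate $(i,e)$ has load at least $1-\sigma(x_e)+\eta(x'_e)>1$. Conversely, in a consistent collection, all labels containing position $e$ have the same value $a$ there. The load in coordinate $(i,e)$ is then at most $1-\sigma(a)+(\Delta-1)\eta(a)\le1$.

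Replace each label by $\lfloor n/n_0\rfloor$ copies of its item. This gives $n'$ items, with $n/2<n'\le n$. Under $\Yes$, property~\ref{h:yes} gives $\OPT\le2n'/(k+1)$, so a correct output is at most
\[
\frac{2\alpha n'}{k+1}+\frac n{4t}<\frac{n'}t.
\]
Under $\No$, with probability at least $0.99$, every bin holds fewer than $t$ items, and so $\OPT>n'/t$. Comparing the output with $n'/t$ gives acceptance probabilities that differ by at least $\frac13-0.01>\frac4{15}$. The lemma follows from~\ref{h:hard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $s=\lfloor4/\eps\rfloor+1\le5/\eps$, $t=2\beta+1\le63/\eps^2$ and $k=\lfloor\sqrt d\rfloor$. Then $k+1>\sqrt d\ge4t\alpha$, which also gives $k\ge s$. The positions are the edges of the complete graph on $[k]$, and $V_i$ is the set of edges at vertex $i$. Thus $\lambda=1$, $\Delta=2$ and $k\ell=k(k-1)\le d$. Let $q$ be the largest power of two with $q^\beta\le n$. For large $n$ we have $Q=q\ge k^s$, and $n_0\le n$ by~\eqref{eq:params}.

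The functions $\sigma(a)=\eta(a)=a/(2q)$ satisfy~\eqref{eq:enc}, and they need precision $\log(2q)\le\log n$. Under $\No$, any $t$ given labels of distinct types are consistent with probability $q^{-\binom t2}=q^{-\beta t}$. There are at most $q^{\beta t}/t!$ sets of $t$ labels, so a consistent one exists with probability at most $1/t!\le0.01$. As $n/(4t)\ge\eps^2n/256$, Lemma~\ref{lem:reduction} gives
\[
pS>T\ge(n/2^\beta)^{1-4/s}.
\]
Since $4/s<\eps$, this is at least $n^{1-\eps}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $s=3$, so that $\beta=13$ and $T=Q$. Put $t=416$, $k=\lceil4t\alpha\rceil$ and $\lambda=\lfloor d/(52k)\rfloor$. If $c_0$ is small enough, then $2k\le d$, $\lambda\ge12\log k$ and $\lambda\ge c_0d/\alpha$. We use the design of Lemma~\ref{lem:dense}, which has $k\ell=52k\lambda\le d$. By that lemma with $h=1$, no $t$ labels are consistent with probability at least $0.99$ under $\No$.

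A position may now lie in all $k$ sets, so we encode its values on a geometric scale. Let $\rho$ be the smallest power of two with $\rho\ge k$, and note that $\rho\le d$. Let $q$ be the largest power of two with $2q\log\rho\le b$. Then $b\ge q\ge b/(4\log d)\ge2$. The functions
\[
\eta(a)=\rho^{2a-2q},\qquad\sigma(a)=\rho^{2a+1-2q}
\]
satisfy~\eqref{eq:enc} with $\Delta=k$, and their values are multiples of $2^{-b}$ less than $\frac12$. Finally, $n_0\le q^{13\lambda}\le b^{d/\alpha}\le n$. For $c_0\le1/(4t)$, Lemma~\ref{lem:reduction} gives $pS>q^\lambda\ge(b/(4\log d))^{c_0d/\alpha}$.
\end{proof}

\paragraph{Consequences.}
Take $b=\lceil8\log d\rceil$ and $n=\lceil b^{d/\alpha}\rceil$ in Theorem~\ref{thm:tradeoff}. For large $d$ we have $db\log n\le d^3$, while the lower bound is at least $2^{c_0d/\alpha}$. Hence an algorithm whose space and number of passes are polynomial in $d$, $b$ and $\log n$ must have ratio $\Omega(d/\log d)$.

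Alternatively, fix a large $d$ and a ratio $\alpha\le c_0d/\log d$, and let $b$ grow, again with $n=\lceil b^{d/\alpha}\rceil$. Then a one-pass algorithm needs $n^{\Omega(1)}$ words of $b$ bits each. Up to a factor of $\O(\log d)$ in the ratio, this extends the barrier of~\cite{BEK} for high precision from rounding to all streaming algorithms.

We do not know whether space polynomial in $d$, $b$ and $\log n$ permits a ratio $o(d)$. The leading constant of the threshold $\Theta(\sqrt d)$ also remains open.

\section{Vector Scheduling}\label{sec:vs}

\subsection{Streaming Algorithm from Total Loads}

We recall the known upper bound, in the form that we need. The algorithm keeps the largest entry seen and the total load in each coordinate. Scale the jobs so that the maximum of the largest entry and of the $d$ totals divided by $m$ equals $1$. Then $\OPT\ge1$. The argument of Im et al.~\cite{IKKP} shows that $\OPT\le\tau+3$, where $\tau=\O(\log d/\log\log d)$ is chosen so that $(e/\tau)^\tau\le d^{-2}$.

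Indeed, send each job to a uniformly random machine, and reject it if the other jobs sent there have load more than $\tau$ in some coordinate. The accepted jobs have makespan at most $\tau+1$. By the Chernoff bound, a job is rejected with probability at most $1/d$. So for some outcome, the $\ell_\infty$ norms of the rejected jobs sum to at most $m$. Assigning these jobs greedily by their norms adds at most $2$ to the makespan.

Thus $d+1$ numbers suffice for an $\O(\log d/\log\log d)$-approximation.

\subsection{Lower Bound for Large Dimension}

\begin{theorem}\label{thm:vs}
Fix $0<\eps<1$. For all sufficiently large $d$ and all $m\ge d$, every randomized $p$-pass algorithm for \VS{} with ratio at most $\frac{\eps}{10}\cdot\frac{\log d}{\log\log d}$ uses at least
\[
\frac1p\cdot\min\bigl\{m,\ 2^{d^{1-\eps}}\bigr\}^{1-\eps}
\]
bits. This holds for streams of $\O(m\log^2d)$ jobs from $\{0,1\}^d$.
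\end{theorem}

\begin{proof}
Let $m^*=\min\{m,2^{d^{1-\eps}}\}$, which is at least $d$ for large $d$. We set
\[
s=\lfloor4/\eps\rfloor+1,\qquad h=\Bigl\lfloor\frac{\eps\log d}{10\log\log d}\Bigr\rfloor,\qquad t=32\beta h,\qquad k=4ht.
\]
Let $q$ be the smallest power of two with $q\ge h^2$, and let $\lambda$ be the largest integer with $q^{\beta\lambda}\le m^*$. Then $\lambda\le d^{1-\eps}$. Also $\lambda=\Omega(\log d/\log\log d)$, which exceeds $4s\log k$ for large $d$. So we can use the design of Lemma~\ref{lem:dense}.

\smallskip\noindent\emph{The jobs.}
There is one coordinate for each type, in which exactly the jobs of that type have entry $1$. There is also a coordinate $(e,A)$ for each position $e$ and each set $A$ of $h+1$ pairs $(i,a)\in[k]\times\F_q$ whose values $a$ are distinct. The job for a label $x$ of type $i$ has entry $1$ in coordinate $(e,A)$ if $e\in V_i$ and $(i,x_e)\in A$. All other entries are $0$.

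The number of coordinates is at most $k+D(kq)^{h+1}$. Here $D=\O(d^{1-\eps})$ and $kq=\O(h^4)$, so $(kq)^{h+1}\le d^{0.4\eps+o(1)}$. Hence $d$ coordinates suffice for large $d$.

Let $m_0=2n_0/(k+1)\le Q^\beta\le m$, and replace each label by $\lfloor m/m_0\rfloor$ copies of its job. The number of jobs is more than $m(k+1)/4$ and at most $m(k+1)/2$.

\smallskip\noindent\emph{The two cases.}
A consistent set has load at most $1$ in every coordinate. For the type coordinates this is clear. For $(e,A)$, all labels containing $e$ have the same value there, $A$ has at most one pair with this value, and at most one label has the type in that pair. By~\ref{h:yes}, every stream from $\Yes$ has $\OPT=1$.

Now suppose that a stream from $\No$ satisfies the conclusion of Lemma~\ref{lem:dense}. In any schedule, some machine receives more than $k/4=ht$ jobs. If $h+1$ of them have the same type, the makespan is at least $h+1$. Otherwise, they include $t$ jobs of distinct types. Among these, some $h+1$ take distinct values at a common position $e$. Let $A$ consist of their types and values. Then coordinate $(e,A)$ has load at least $h+1$. So $\OPT\ge h+1$ with probability at least $0.99$ under $\No$.

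The ratio of the algorithm is less than $h+1$. Comparing its output with $h+1$ gives acceptance probabilities on $\Yes$ and $\No$ that differ by at least $\frac13-0.01>\frac4{15}$. By~\ref{h:hard} and the choice of $\lambda$,
\[
pS>T\ge Q^{\beta(1-4/s)}\ge(m^*/q^\beta)^{1-4/s}.
\]
As $q^\beta$ is polylogarithmic in $d$, $m^*\ge d$ and $4/s<\eps$, this is at least $(m^*)^{1-\eps}$ for large $d$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ACKS} Y.~Azar, I.~R. Cohen, S.~Kamara, and F.~B. Shepherd. Tight bounds for online vector bin packing. In \emph{STOC}, 2013.

\bibitem{BCEG} A.~Bagchi, A.~Chaudhary, D.~Eppstein, and M.~T. Goodrich. Deterministic sampling and range counting in geometric data streams. \emph{ACM Trans. Algorithms}, 3(2), 2007.

\bibitem{BCEL} J.~Balogh, I.~R. Cohen, L.~Epstein, and A.~Levin. Truly asymptotic lower bounds for online vector bin packing. In \emph{APPROX/RANDOM}, 2021.

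\bibitem{BEK} N.~Bansal, M.~Eli\'a\v{s}, and A.~Khan. Improved approximation for vector bin packing. In \emph{SODA}, 2016.

\bibitem{BOVZ} N.~Bansal, T.~Oosterwijk, T.~Vredeveld, and R.~van der Zwaan. Approximating vector scheduling: almost matching upper and lower bounds. \emph{Algorithmica}, 76(4), 2016.

\bibitem{BBS} T.~Batu, P.~Berenbrink, and C.~Sohler. A sublinear-time approximation scheme for bin packing. \emph{Theoret. Comput. Sci.}, 410, 2009.

\bibitem{BF} R.~Beigel and B.~Fu. A dense hierarchy of sublinear time approximation schemes for bin packing. arXiv:1007.1260, 2010.

\bibitem{CK} C.~Chekuri and S.~Khanna. On multidimensional packing problems. \emph{SIAM J. Comput.}, 33(4), 2004.

\bibitem{CV} G.~Cormode and P.~Vesel\'y. Streaming algorithms for bin packing and vector scheduling. In \emph{WAOA}, 2019. arXiv:1905.04897.

\bibitem{EGLNV} G.~Even, O.~Goldreich, M.~Luby, N.~Nisan, and B.~Veli\v{c}kovi\'c. Efficient approximation of product distributions. \emph{Random Structures Algorithms}, 13(1), 1998.

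\bibitem{FMW} Y.~Fei, D.~Minzer, and S.~Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.

\bibitem{FL} W.~Fernandez de la Vega and G.~S. Lueker. Bin packing can be solved within $1+\eps$ in linear time. \emph{Combinatorica}, 1(4), 1981.

\bibitem{GGJY} M.~R. Garey, R.~L. Graham, D.~S. Johnson, and A.~C. Yao. Resource constrained scheduling as generalized bin packing. \emph{J. Combin. Theory Ser. A}, 21(3), 1976.

\bibitem{GHPS} S.~Garg, J.~Hastings, C.~Pabbaraju, and V.~Sharan. A unified approach to memory-sample tradeoffs for detecting planted structures. arXiv:2603.00770, 2026.

\bibitem{HS} D.~G. Harris and A.~Srinivasan. The Moser--Tardos framework with partial resampling. \emph{J. ACM}, 66(5), 2019.

\bibitem{IKKP} S.~Im, N.~Kell, J.~Kulkarni, and D.~Panigrahi. Tight bounds for online vector scheduling. \emph{SIAM J. Comput.}, 48(1), 2019.

\bibitem{KKS} M.~Kapralov, S.~Khanna, and M.~Sudan. Streaming lower bounds for approximating MAX-CUT. In \emph{SODA}, 2015.

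\bibitem{KMS} A.~Kulik, M.~Mnich, and H.~Shachnai. Improved approximations for vector bin packing via iterative randomized rounding. In \emph{FOCS}, 2023.

\bibitem{MP} J.~I. Munro and M.~S. Paterson. Selection and sorting with limited storage. \emph{Theoret. Comput. Sci.}, 12(3), 1980.

\bibitem{NW} N.~Nisan and A.~Wigderson. Hardness vs randomness. \emph{J. Comput. System Sci.}, 49(2), 1994.

\bibitem{Raz} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoret. Comput. Sci.}, 106(2), 1992.

\bibitem{Sandeep} S.~Sandeep. Almost optimal inapproximability of multidimensional packing problems. In \emph{FOCS}, 2021.

\bibitem{VY} E.~Verbin and W.~Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. In \emph{SODA}, 2011.

\end{thebibliography}

\end{document}
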